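\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian closure for the cubic Schr\"odinger equation]
{On the Gaussian closure for the cubic Schr\"odinger equation: a derivation of Alber's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic Schr\"odinger equation, of either sign and any signature, for waves whose spectrum is narrow in $d$ directions and broad in one further direction. We prove that a partial Wigner transform of the solution converges to the solution of a self-consistent system of mixed quantum-classical type, throughout the life span of the latter. If the limiting data are homogeneous in the broad direction, this system reduces to the equation which Alber proposed in 1978 on the basis of a Gaussian closure hypothesis. Our result is deterministic: the statistical hypothesis is replaced by a non-concentration condition on the initial data in phase space. We then verify this condition for Gaussian ensembles, and show that the closure can fail at leading order when there is no broad direction.
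\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

Wind-generated ocean waves and partially coherent light beams are too irregular to be followed in detail, and one therefore looks for equations governing their second moments. In both cases, the usual model for the wave envelope is a cubic Schr\"odinger equation
\[
i\partial_t u=Hu+\kappa|u|^2u,
\]
where $H$ is a second order operator with constant coefficients. The evolution of the covariance $\gamma(t,x,x')=\E\,u(t,x)\overline u(t,x')$ involves fourth moments. It is customary to evaluate these as if $u$ remained Gaussian, i.e., to impose the {\it Gaussian closure}
\[
\E\big(|u(x)|^2u(x)\overline u(x')\big)\approx 2\gamma(x,x)\gamma(x,x').
\]
Identifying $\gamma$ with an integral operator, one arrives at the self-consistent equation
\begin{equation}\label{eq:alber}
i\partial_t\gamma=[H+2\kappa\rho,\gamma],\qquad \rho(t,x)=\gamma(t,x,x),
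\end{equation}
proposed by Alber \cite{Al}, see also \cite{CSY}. It is a standard model for the modulational instability of random seas, and it has a close counterpart in nonlinear optics \cite{Pi}. For its Cauchy problem and the stability of its equilibria, we refer to \cite{AAPS, CHP}.

The closure itself has remained a hypothesis. The nonlinear flow does not preserve Gaussian laws, and for a narrow spectrum the deviations develop on the very time scale on which the potential $2\kappa\rho$ acts, cf. \cite{Ja}. To our knowledge, \eqref{eq:alber} has not been derived from a scalar cubic equation in any regime where this potential is non-constant and acts at leading order. The rigorous theory of wave turbulence addresses a different effect. In \cite{DeHa} the ensemble is homogeneous, so that the mean field is a constant, and in the inhomogeneous setting of \cite{HSZ} the mean field is subtracted from the equation. The closest results which we know of concern waves with a fixed discrete spectrum in one variable. For these, averaging produces the coupling $2\sum_l|u_l|^2u_j-|u_j|^2u_j$, see \cite{CDS} for multiphase geometric optics and \cite{CGYZ} for waveguides. The same factor $2$ appears in weak limits of solutions on the circle \cite{Mo}.

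Here, we shall justify the closure for waves whose spectrum is narrow in the variables $x$, as in Alber's scaling, but broad in one additional variable $y$. This covers, for instance, a two-dimensional wave envelope with large directional spreading, and a beam with large temporal bandwidth in a dispersive Kerr medium. In the limit, the spectrum in $y$ becomes continuous and the dynamics in $y$ becomes classical, while the dynamics in $x$ keeps its wave character. Our main result, Theorem \ref{thm:main}, states that the nonlinear solution is asymptotic, in norm, to the solution of the {\it linear} equation with the potential predicted by the closure. No smallness or stability condition is imposed. The result holds as long as the limiting solution exists, in particular on every bounded time interval for the one-dimensional Alber equation. It turns out that randomness is not needed: it suffices that the initial data do not concentrate in phase space. The random case then follows as a consequence, see Theorem \ref{thm:random}. We work in a periodic setting with exactly one broad direction, and we do not address the much longer kinetic time scale.

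The mechanism is that four-wave resonances in one dimension are trivial. To exploit this, we use a normal form transformation \cite{Sh} on frequency intervals of unit length. Normal forms and unit frequency decompositions are established tools for the one-dimensional cubic equation, cf. \cite{GKO, IfTa, Pa}. In our situation, however, the mass in the relevant units tends to infinity, the amplitude need not be bounded, and the direct estimate of the quintic remainder just fails to be small. We gain the missing power from a Strichartz estimate on very short time intervals, in the spirit of \cite{BGT}. The normal form also loses derivatives in $x$. We therefore apply it to a truncated equation, and return to the original one by combining the bi-orthogonality argument of \cite{Fe} with the idea of smooth perturbations \cite{Ka}.

We proceed as follows: Section \ref{sec:setup} introduces the scaling and the limiting system. Wigner transforms and our class of initial data are discussed in Section \ref{sec:wigner}. The closure estimate is proved in Section \ref{sec:closure}, and it is used in Section \ref{sec:limit} to pass to the limit. Random data are treated in Section \ref{sec:random}.

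\section{The Schr\"odinger and Alber equations}\label{sec:setup}

\subsection{Basic set-up and scaling}
Let $\T=\R/2\pi\Z$, $x\in\T^d$ with $d\in\N$, and $y\in\T$. We fix $\kappa\in\R$ and
\[
H=-\frac12\sum_{j,l=1}^d\sigma_{jl}\,\partial_{x_j}\partial_{x_l},
\]
where $(\sigma_{jl})$ is any real symmetric matrix. For $0<\eps\ll1$, we consider
\begin{equation}\label{eq:nls}
i\partial_tu^\eps=-\frac\eps2\partial_y^2u^\eps+Hu^\eps+\kappa|u^\eps|^2u^\eps,\qquad u^\eps_{\mid t=0}=u^\eps_{\rm in},
\end{equation}
with smooth data of mass $O(1)$, oscillating in $y$ at wavelength $\eps$.

\begin{remark}
The function $\sqrt\eps\,u^\eps(\eps t,\sqrt\eps x,\eps y)$ solves \eqref{eq:nls} with $\eps=1$ in a large box. Its amplitude and its bandwidth in $x$ are both of order $\sqrt\eps$, which is Alber's balance, while its bandwidth in $y$ is of order one. It is observed over the nonlinear time $1/\eps$.
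\end{remark}

The limit $\eps\to0_+$ will be described by a function $w(t,x,x',y,\eta)$, which is a density matrix in $(x,x')$ and a phase space density in $(y,\eta)\in\T\times\R$. It solves
\begin{equation}\label{eq:limit}
\left\{\begin{split}
&\partial_tw+\eta\,\partial_yw+i(H_x-H_{x'})w+2i\kappa\big(\rho(t,x,y)-\rho(t,x',y)\big)w=0,\\
&\rho(t,x,y)=\int_\R w(t,x,x,y,\eta)\,d\eta,\qquad w_{\mid t=0}=w_{\rm in}.
\end{split}\right.
\end{equation}
If $w$ does not depend on $y$, then $\gamma=\int w\,d\eta$ solves \eqref{eq:alber}. To a solution of \eqref{eq:limit} we associate the linear problem
\begin{equation}\label{eq:lin}
i\partial_tv^\eps=-\frac\eps2\partial_y^2v^\eps+Hv^\eps+2\kappa\rho\,v^\eps,\qquad v^\eps_{\mid t=0}=u^\eps_{\rm in}.
\end{equation}

\subsection{Existence of solutions}
For fixed $\eps$, equation \eqref{eq:nls} has a unique smooth local solution, which continues as long as an $H^m$-norm with $m>(d+1)/2$ stays bounded. Existence on an $\eps$-independent interval will be part of our result.

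Concerning \eqref{eq:limit}, write $\ang{\cdot}=(1+|\cdot|^2)^{1/2}$ and let $\widehat w(j,\eta)$ be the Fourier coefficients of $w$ in $(x,x',y)$. We denote by $\mathcal A$ the space of functions for which all the norms
\[
\|w\|_{\mathcal A^n}=\sum_{j\in\Z^{2d+1}}\int_\R\ang{(j,\eta)}^n|\widehat w(j,\eta)|\,d\eta,\qquad n\ge0,
\]
are finite. We call $w$ Hermitian, or non-negative, if it is so as a kernel in $(x,x')$.

\begin{proposition}\label{prop:existence}
For Hermitian $w_{\rm in}\in\mathcal A$, the system \eqref{eq:limit} has a unique maximal solution $w\in C([0,T^*);\mathcal A)$, and $\rho$ is real and smooth. If $d=1$, $H\ne0$, and $w_{\rm in}$ is non-negative and independent of $y$, then $T^*=\infty$.
\end{proposition}

\begin{proof}
The linear part generates a strongly continuous group of isometries for each norm $\mathcal A^n$. Restriction to the diagonal gives $\sum_j\ang j^n|\widehat\rho(j)|\le C_n\|w\|_{\mathcal A^n}$. Hence the nonlinearity is a bounded quadratic map, of norm at most $C_n\|w\|_{\mathcal A^0}\|w\|_{\mathcal A^n}$. Picard iteration and Gronwall's lemma yield a unique solution, which continues as long as $\sum_j|\widehat\rho(j)|$ is bounded. It is Hermitian by uniqueness, and smoothness in time follows from the equation.

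In the second case, $\gamma=\int w\,d\eta$ evolves by unitary conjugation and stays non-negative. The quantities $\tr\gamma$ and $\tr(H\gamma)+\kappa\int\rho^2dx$ are conserved. Put $\mathcal E=\tr((1-\partial_x^2)\gamma)$. Applying Sobolev's inequalities to the eigenfunctions of $\gamma$, one finds
\[
\|\rho\|_{L^\infty}\le C(\tr\gamma)^{1/2}\mathcal E^{1/2},\qquad\|\rho\|_{H^1}\le C\mathcal E.
\]
Conservation of energy thus gives $\mathcal E\le C(1+\mathcal E^{1/2})$. Consequently $\mathcal E$ is bounded, and so is $\sum_j|\widehat\rho(j)|$.
\end{proof}

\section{Wigner transforms and incoherent data}\label{sec:wigner}

\subsection{Partial Wigner transforms}
For $f\in L^2(\T^{d+1})$, define
\begin{align*}
\mathcal C^\eps[f](x,x',y,r)&=f\Big(x,y+\frac{\eps r}2\Big)\overline f\Big(x',y-\frac{\eps r}2\Big),\\
w^\eps[f](x,x',y,\eta)&=\frac1{2\pi}\int_\R\mathcal C^\eps[f](x,x',y,r)e^{-i\eta r}\,dr,
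\end{align*}
the latter in $\mathcal S'=\mathcal S'(\T^{2d+1}\times\R)$. This is the Wigner transform of \cite{GMMP, LiPa}, taken in $y$ only. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:wigcont}
\sup_r\|\mathcal C^\eps[f]-\mathcal C^\eps[g]\|_{L^1(\T^{2d+1})}\le C(\|f\|_{L^2}+\|g\|_{L^2})\|f-g\|_{L^2},
\end{equation}
and similarly $\sup_r\|\partial_r\mathcal C^\eps[f]\|_{L^1}\le C\|f\|_{L^2}\|\eps\partial_yf\|_{L^2}$.

\subsection{The class of initial data}
Throughout, we use the parameters and the variable
\begin{equation}\label{eq:param}
\Lambda=\eps^{-1/2},\qquad R=\Lambda^{1/100},\qquad K=R\Lambda,\qquad z=\Lambda y.
\end{equation}
Functions of $(x,y)$ will be regarded, without change of notation, as $2\pi\Lambda$-periodic functions of $z\in\R$ with values in $H^s=H^s(\T^d)$. The index $s$ is an integer with $s\ge s_0:=\lfloor d/2\rfloor+2$, so that $H^s$ is an algebra. The linear operator in \eqref{eq:nls} becomes $\mathcal L=-\frac12\partial_z^2+H$, and we put
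\[
S(t)=e^{it\partial_z^2/2},\qquad U(t)=e^{-it\mathcal L},\qquad\mathcal IF(t)=\int_0^tU(t-t')F(t')\,dt'.
\]
Note that $\|(U(t)f)(z)\|_{H^s}=\|(S(t)f)(z)\|_{H^s}$ for every $z$.

Fix $p\in C_0^\infty(-1,1)$ with $\sum_{k\in\Z}p(\cdot-k)=1$, and write $f_k=P_kf=p(D_z-k)f$, where $D=-i\partial$. We introduce the norms
\[
\|f\|_{\infty,s}=\sup_z\|f(z)\|_{H^s},\qquad
\|f\|_{R,s}=\sup_{z_0}\Big(\frac1R\int_{z_0}^{z_0+R}\|f(z)\|_{H^s}^2\,dz\Big)^{1/2},
\]
and
\begin{equation}\label{eq:X}
\|f\|_{X^s}=\sup_{k\in\Z}\frac{\|f_k\|_{R,s}}{a_k},\qquad a_k=\Lambda^{-1/2}\ang{k/\Lambda}^{-s}.
\end{equation}
The sum $\sum_k\ang{k/\Lambda}^2a_k^2$ is bounded uniformly in $\eps$.

\begin{definition}\label{def:inc}
A family $(u^\eps_{\rm in})$ is {\it incoherent} if $\sup_\eps\|u^\eps_{\rm in}\|_{X^s}<\infty$ for every $s$.
\end{definition}

\begin{remark}
The operator $P_k$ selects velocities $\eta$ in a band of width $O(\sqrt\eps)$. Definition \ref{def:inc} asks that each band carries an intensity $O(\sqrt\eps)$, on average over $y$-intervals of length $R\sqrt\eps$. It is thus an upper bound for the phase space density on cells slightly larger than those allowed by the uncertainty principle. No independence between different bands is assumed.
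\end{remark}

From now until the end of Section \ref{sec:limit}, we assume that
\begin{equation}\label{eq:hyp}
(u_{\rm in}^\eps)\text{ is incoherent},\qquad w^\eps[u^\eps_{\rm in}]\to w_{\rm in}\ \text{ in }\mathcal S',\qquad w_{\rm in}\in\mathcal A,
\end{equation}
where $\eps$ may be restricted to a sequence. The limit is automatically Hermitian, and we fix $T<T^*$. The notation $\lesssim$ hides constants which may depend on $s$, $T$ and the data, but not on $\eps$, which is always taken sufficiently small.

Let $\chi\in C_0^\infty(-2,2)$ be even and equal to one on $[-1,1]$, and set
\[
\Pi=\chi(D_z/K)\chi(|D_x|/R),\qquad\partial=\Lambda^{-1}\partial_z=\eps\partial_y.
\]
We call a function {\it band-limited} if its spectrum in $z$ lies in $[-2K,2K]$.

\begin{lemma}\label{lem:basic}
The operators $\Pi$, $S(t)$ and $U(t)$, for $|t|\le T+1$, are uniformly bounded on $X^s$. For every $n\ge 0$ and every $b=\sum_{j\in\Z}b_j(x)e^{ijy}$,
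\begin{gather}
\|f_k\|_{\infty,s}\lesssim R^{1/2}a_k\|f\|_{X^s},\qquad\|f\|_{L^2_yH^s}+\|\partial f\|_{L^2_yH^s}\lesssim\|f\|_{X^s},\label{eq:bern}\\
\|(1-\Pi)f\|_{X^s}\lesssim R^{-n}\|f\|_{X^{s+n}},\qquad\|bf\|_{X^s}\lesssim\sum_j\ang j^s\|b_j\|_{H^s}\|f\|_{X^s}.\label{eq:mult}
\end{gather}
If $f$ is band-limited, $0\le n\le s$, and $I$ is a $z$-interval of length one, then
\begin{equation}\label{eq:local}
\|\partial^nf\|_{\infty,s}\lesssim R^{3/2}\Lambda^{1/2}\|f\|_{X^s},\qquad\|\partial^nf\|_{L^2(I;H^s)}\lesssim R\|f\|_{X^s}.
\end{equation}
\end{lemma}

\begin{proof}
On the range of $P_k$, the operator $S(t)$ agrees with $S(t)\chi(D_z-k)$. Two integrations by parts show that the kernel of the latter satisfies
\begin{equation}\label{eq:kernel}
|\mathcal K_{t,k}(z)|\lesssim\ang t^2\ang{z-kt}^{-2},\qquad t,z\in\R.
\end{equation}
Convolution with an integrable kernel is bounded for $\|\cdot\|_{R,s}$, which proves the first assertion. The case $t=0$, together with $\|f\|_{L^2(I;H^s)}\le R^{1/2}\|f\|_{R,s}$, gives the first bound in \eqref{eq:bern}. The second follows from Plancherel's theorem.

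The operator $1-\Pi$ only retains $x$-frequencies of size at least $R$, or bands with $|k|/\Lambda\gtrsim R$. Multiplication by $e^{ijy}$ shifts the spectrum by $j/\Lambda$, which changes $a_k$ by a factor $O(\ang j^s)$. This gives \eqref{eq:mult}.

Finally, a band-limited $f$ has $O(K)$ non-zero pieces, and Bernstein's inequality gives $\|\partial^nf_k\|_{\infty,s}\lesssim R^{1/2}\Lambda^{-1/2}\|f\|_{X^s}$. Summation yields the first bound in \eqref{eq:local}. For the second, multiply by a translate of a fixed Schwartz function with compact spectrum and modulus at least one on $I$. The resulting pieces are almost orthogonal in $L^2(\R;H^s)$, and $KR/\Lambda=R^2$.
\end{proof}

\subsection{The linear problem}
We shall need to know that \eqref{eq:lin} reproduces the density $\rho$ from which it was built.

\begin{lemma}\label{lem:linear}
The solution $v^\eps$ of \eqref{eq:lin} is bounded in $L^\infty([0,T];X^s)$ for every $s$. Uniformly for $t\in[0,T]$, one has $w^\eps[v^\eps(t)]\to w(t)$ in $\mathcal S'$, and
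\begin{equation}\label{eq:modes}
\int_\T\big(|v^\eps|^2-\rho\big)e^{-ijy}\,dy\stackrel{\eps\to0_+}{\longrightarrow}0\quad\text{in }H^s,\ \text{for all }j\in\Z\text{ and all }s.
\end{equation}
\end{lemma}

\begin{proof}
The bound follows from Duhamel's formula, Lemma \ref{lem:basic} and Gronwall's lemma. The function $\mathcal C=\int we^{i\eta r}d\eta$ solves
\begin{equation}\label{eq:corr}
i\partial_t\mathcal C=\big(-\partial_y\partial_r+H_x-H_{x'}+2\kappa(\rho(t,x,y)-\rho(t,x',y))\big)\mathcal C.
\end{equation}
The function $\mathcal C^\eps[v^\eps]$ solves the same equation with the two potentials evaluated at $y\pm\eps r/2$. It therefore solves \eqref{eq:corr} up to a source of size $O(\eps|r|)$ in $L^1(\T^{2d+1})$.

Given $\varphi\in\mathcal S$, let $\varphi^t$ solve \eqref{eq:corr} with $\varphi^t(t)=\varphi$. Energy estimates for derivatives and powers of $r$ show that $\varphi^t(t')$, for $t,t'\in[0,T]$, stays in a bounded subset of $\mathcal S$. The operator in \eqref{eq:corr} is symmetric, so
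\[
\big\langle\mathcal C^\eps[v^\eps(t)]-\mathcal C(t),\varphi\big\rangle=\big\langle\mathcal C^\eps[u^\eps_{\rm in}]-\mathcal C(0),\varphi^t(0)\big\rangle+O(\eps).
\]
Convergent sequences in $\mathcal S'$ converge uniformly on bounded subsets of $\mathcal S$. Hence the right hand side tends to zero uniformly in $t$. Since $\partial_r\mathcal C^\eps[v^\eps]$ is bounded in $L^\infty_rL^1$, we may restrict to $r=0$, and obtain \eqref{eq:modes} in $\mathcal D'(\T^d)$. The expression in \eqref{eq:modes} is bounded in $H^{s+1}$, so it converges in $H^s$.
\end{proof}

\section{The closure of the cubic nonlinearity}\label{sec:closure}

Our aim in this section is to replace $|u|^2u$ by $2V(u)u$, where
\[
V(u)=\chi_R(D_z)|u|^2,\qquad\chi_R(\alpha)=\chi(R\alpha),
\]
is the intensity averaged over a distance $R$ in $z$.

\subsection{Trilinear estimates}
For smooth bounded symbols $m_1,m_2$, define
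\[
\mathcal T[m_1,m_2](f,g,h)=\sum_{\zeta_1,\zeta_2,\zeta_3}m_1(\alpha)m_2(\beta)\,\widehat f(\zeta_1)\overline{\widehat g(\zeta_2)}\,\widehat h(\zeta_3)\,e^{i\zeta z}.
\]
Here the hats denote Fourier coefficients in $z$, the sum runs over $(\Lambda^{-1}\Z)^3$, and
\[
\alpha=\zeta_1-\zeta_2,\qquad\beta=\zeta_3-\zeta_2,\qquad\zeta=\zeta_1-\zeta_2+\zeta_3.
\]
Let $\|m\|_W$ be the $L^1(\R)$-norm of the kernel of $m(D)$, and put
\[
[m]_j=\big\|m\,\chi\big((\cdot-j)/2\big)\big\|_W,\qquad\Sigma(m)=\sum_{|j|\le6K}[m]_j.
\]
Clearly $[m]_j\lesssim\|m\|_W$ and $[1]_j\lesssim1$. The function $(1-\chi(\alpha))/\alpha$ belongs to $H^1(\R)$, so its kernel is integrable. By scaling, for all $L>0$,
\begin{equation}\label{eq:symbols}
\|\chi(L\alpha)\|_W\lesssim1,\qquad\Big\|\frac{1-\chi(L\alpha)}\alpha\Big\|_W\lesssim L.
\end{equation}

\begin{lemma}\label{lem:tri}
Let $f,g,h$ be smooth, with norm at most one in $X^s$.

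{\rm(a)} If $f,g,h$ are band-limited, then
\[
\|\mathcal T[m_1,m_2](f,g,h)\|_{X^s}\lesssim R^{3/2}\Lambda^{-1}\Sigma(m_1)\Sigma(m_2).
\]

{\rm(b)} If $m_1$ is supported in $[-2/R,2/R]$, then
\[
\|\mathcal T[m_1,m_2](f,g,h)\|_{X^s}\lesssim\|m_1\|_W\min\Big\{\sup_j\,[m_2]_j,\ \Lambda^{-1}\sum_{j\in\Z}[m_2]_j\Big\}.
\]
\end{lemma}

\begin{proof}
The value of $\mathcal T[m_1,m_2](f_{k_1},g_{k_2},h_{k_3})$ at $z$ equals
\begin{equation}\label{eq:rep}
\iint M_1(z_1)M_2(z_2)\,f_{k_1}(z-z_1)\,\overline{g_{k_2}}(z-z_1-z_2)\,h_{k_3}(z-z_2)\,dz_1dz_2,
\end{equation}
where $M_1,M_2$ are the kernels of the localized symbols, with $\|M_1\|_{L^1}=[m_1]_{k_1-k_2}$ and $\|M_2\|_{L^1}=[m_2]_{k_3-k_2}$. This function is annihilated by $P_k$ unless $|k-k_1+k_2-k_3|\le4$, in which case
\begin{equation}\label{eq:weights}
a_{k_1}a_{k_2}a_{k_3}\lesssim\Lambda^{-1}a_k.
\end{equation}
For given $k$, $k_1-k_2$ and $k_3-k_2$, there are at most nine such triples. Estimating all three factors by \eqref{eq:bern} proves (a).

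In case (b), only $|k_1-k_2|\le4$ and $|k-k_3|\le4$ contribute, and we may take for $M_1$ the kernel of $m_1(D)$ itself. Then $M_1=M_1*\phi_R$, where $\phi_R$ is the kernel of $\chi(RD/2)$ and $|\phi_R(z)|\lesssim R^{-1}\ang{z/R}^{-2}$. The Cauchy-Schwarz inequality on intervals of length $R$ gives
\[
\sup_{z,z_2}\Big\|\int M_1(z_1)f_{k_1}(z-z_1)\overline{g_{k_2}}(z-z_1-z_2)\,dz_1\Big\|_{H^s}\lesssim\|m_1\|_W\,a_{k_2}^2.
\]
The $\|\cdot\|_{R,s}$-norm of \eqref{eq:rep} is therefore $\lesssim\|m_1\|_W[m_2]_{k_3-k_2}a_{k_2}^2a_k$. We sum over $k_2$, using either $\sum_l a_l^2\lesssim1$ or $a_l^2\le\Lambda^{-1}$.
\end{proof}

In particular, (b) shows that $u\mapsto V(u)u=\mathcal T[\chi_R,1](u,u,u)$ is Lipschitz on bounded subsets of $X^s$, uniformly in $\eps$.

\subsection{The normal form}
Let $\mathcal D=i\partial_t+\frac12\partial_z^2=(i\partial_t-\mathcal L)+H$. Suppose that $m_1(\alpha)=\alpha q_1(\alpha)$ and $m_2(\beta)=\beta q_2(\beta)$, and set $B=\mathcal T[q_1,q_2]$. In view of
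\[
\tfrac12(\zeta^2-\zeta_1^2+\zeta_2^2-\zeta_3^2)=\alpha\beta,
\]
every smooth function $u$ satisfies
\begin{equation}\label{eq:nf}
\mathcal T[m_1,m_2](u,u,u)=-(i\partial_t-\mathcal L)B(u)+B^\sharp(u),
\end{equation}
where $B(u)=B(u,u,u)$ and
\[
B^\sharp(u)=-HB(u)+B(\mathcal Du,u,u)-B(u,\mathcal Du,u)+B(u,u,\mathcal Du).
\]
The first term in \eqref{eq:nf} only produces boundary values in Duhamel's formula, since
\begin{equation}\label{eq:boundary}
\mathcal I\big((i\partial_t-\mathcal L)F\big)(t)=i\big(F(t)-U(t)F(0)\big).
\end{equation}
The remainder $B^\sharp$ contains two derivatives in $x$. For this reason, we first work with the truncated equation
\begin{equation}\label{eq:trunc}
i\partial_tu=\mathcal Lu+\kappa\Pi(|u|^2u),\qquad u_{\mid t=0}=\Pi u^\eps_{\rm in}.
\end{equation}
This is an ordinary differential equation on the band-limited trigonometric polynomials whose $x$-frequencies have size at most $2R$.

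\begin{proposition}\label{prop:closure}
Let $u$ solve \eqref{eq:trunc} on $[0,T_1]\subset[0,T]$, with $\|u(t)\|_{X^s}\le M$. Then
\[
\sup_{t\le T_1}\big\|\mathcal I\big(|u|^2u-2V(u)u\big)(t)\big\|_{X^s}\le C\Lambda^{-1/10},
\]
where $C$ depends on $M$, but not on $\eps$ or $T_1$.
\end{proposition}

\begin{proof}
{\it Step 1: Decomposition.} We write
\[
1=\chi_R(\alpha)+\chi_R(\beta)-\chi_R(\alpha)\chi_R(\beta)+(1-\chi_R(\alpha))(1-\chi_R(\beta)).
\]
With $q(\alpha)=(1-\chi_R(\alpha))/\alpha$ and $B=\mathcal T[q,q]$, identity \eqref{eq:nf} gives
\begin{equation}\label{eq:split}
|u|^2u=2V(u)u-\mathcal T[\chi_R,\chi_R](u,u,u)-(i\partial_t-\mathcal L)B(u)+B^\sharp(u).
\end{equation}
For $|j|\ge7$, one has $[\chi_R]_j=0$ and $[q]_j\lesssim1/|j|$. Together with \eqref{eq:symbols}, this yields
\[
\Sigma(\chi_R)\lesssim1,\qquad\Sigma(q)\lesssim R+\log\Lambda\lesssim R,\qquad\Sigma(1)\lesssim R\Lambda.
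\]
By Lemma \ref{lem:tri}(a), the second term on the right of \eqref{eq:split} is $O(R^{3/2}\Lambda^{-1})$ in $X^s$. Since $H$ costs a factor $R^2$, the same lemma gives
\begin{equation}\label{eq:crude}
\begin{gathered}
\||u|^2u\|_{X^s}+\|\mathcal Du\|_{X^s}\lesssim R^{7/2}\Lambda,\\
\|B(u)\|_{X^s}\lesssim R^{7/2}\Lambda^{-1},\qquad\|B^\sharp(u)\|_{X^s}\lesssim R^7.
\end{gathered}
\end{equation}
Now insert $\mathcal Du=Hu+\kappa N$, where $N=\Pi(|u|^2u)$, into $B^\sharp(u)$. The terms containing $H$ are $O(R^{11/2}\Lambda^{-1})$ in $X^s$. In view of \eqref{eq:boundary}, it remains to estimate $\mathcal IB(N,u,u)$ and the two analogous terms.

{\it Step 2: A dispersive gain.} Let $\theta=\Lambda^{-6/5}$, so that $\theta K\le1$, and define
\[
\|F\|_Z=\sup_{J,I}\frac1\theta\int_J\int_I\|F(t,z)\|_{H^s}\,dz\,dt.
\]
The supremum is over intervals $J\subset[0,T_1]$ with $|J|\le\theta$ and intervals $I$ with $|I|=1$. This norm is invariant under translations in $z$, so $P_k$ and $\Pi$ are uniformly bounded for it. We claim that
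\begin{equation}\label{eq:gain}
\|P_kN\|_Z\lesssim R^7\Lambda^{4/5}a_k.
\end{equation}
Let $0\le n\le s$, let $t_0$ be the left endpoint of $J$, and put $f=\partial^nu(t_0)$. Then
\[
\partial^nu(t)=S(t-t_0)f-i\int_{t_0}^tS(t-t')\partial^n\mathcal Du(t')\,dt'.
\]
By \eqref{eq:local} and \eqref{eq:crude}, the $\|\cdot\|_{\infty,s}$-norm of the integral is $\lesssim\theta R^5\Lambda^{3/2}=R^5\Lambda^{3/10}$.

In the first term, we may replace $S(t)$ by $S(t)\chi(D_z/2K)$. For $|t|\le\theta$ and $|z|\ge8$, the kernel of this operator is $O(|z|^{-2})$, by non-stationary phase. Hence the part of $f$ at distance more than $8$ from $I$ contributes $O(R)$ on $I$, by \eqref{eq:local}. To the remaining part we apply the Strichartz estimate
\[
\|S(t)g\|_{L^4(\R_t;L^\infty(\R_z;H^s))}\lesssim\|g\|_{L^2(\R_z;H^s)},
\]
see \cite[Theorem 2.3]{Tao}, whose proof is the same for functions with values in a Hilbert space. By \eqref{eq:local} and H\"older's inequality in time, we obtain
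\[
\frac1\theta\int_J\|\partial^nu(t)\|_{L^\infty(I;H^s)}\,dt\lesssim\theta^{-1/4}R+R^5\Lambda^{3/10}\lesssim R^5\Lambda^{3/10}.
\]
In the Leibniz expansion of $\partial^n(|u|^2u)$, we use this for one factor, and the $L^2(I)$-bound of \eqref{eq:local} for the other two. Thus $\|\partial^nN\|_Z\lesssim R^7\Lambda^{3/10}$. For $|k|\le\Lambda$, the case $n=0$ gives \eqref{eq:gain}. For $|k|>\Lambda$, we take $n=s$ and note that $P_k$ is the composition of $\partial^s$ with a convolution whose kernel has $L^1$-norm $O(|\Lambda/k|^s)$. The claim follows.

{\it Step 3: Conclusion.} We repeat the proof of Lemma \ref{lem:tri}(a), measuring the factor $N$ in \eqref{eq:rep} by \eqref{eq:gain} and the other two by \eqref{eq:bern}. With \eqref{eq:weights}, this yields
\[
\|P_kB(N,u,u)\|_Z\lesssim\Sigma(q)^2\cdot R^7\Lambda^{4/5}\cdot R\cdot\Lambda^{-1}a_k\lesssim R^{10}\Lambda^{-1/5}a_k=\Lambda^{-1/10}a_k,
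\]
and likewise for the other positions of $N$. Only $|k|\le7K$ occur. For these, \eqref{eq:kernel} implies
\[
\|(\mathcal IP_kF)(t,z)\|_{H^s}\lesssim\int_0^t\!\int_\R\frac{\|P_kF(t',z')\|_{H^s}}{\ang{z-z'-k(t-t')}^2}\,dz'dt'\lesssim\|P_kF\|_Z,
\]
because $k(t-t')$ varies by at most $7$ over a time interval of length $\theta$. Since $\|\cdot\|_{R,s}\le\|\cdot\|_{\infty,s}$, the proof is complete.
\end{proof}

\section{The mixed quantum-classical limit}\label{sec:limit}

\subsection{Convergence of the truncated solution}
We now denote the solution of \eqref{eq:trunc} by $\widetilde u^\eps$, and compare it with $v^\eps$. Our hypotheses allow $V(v^\eps)$ to oscillate on scales between $R$ and $\Lambda$, so it need not converge strongly to $\rho$. These oscillations are removed by a second use of \eqref{eq:nf}.

\begin{proposition}\label{prop:trunc}
For small $\eps$, the solution $\widetilde u^\eps$ exists on $[0,T]$, and for every $s$,
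\[
\sup_{t\in[0,T]}\|\widetilde u^\eps(t)-v^\eps(t)\|_{X^s}\stackrel{\eps\to0_+}{\longrightarrow}0.
\]
\end{proposition}

\begin{proof}
We drop the superscript $\eps$, and first show that
\begin{equation}\label{eq:consistent}
\sup_{t\le T}\big\|\mathcal I\big((V(v)-\rho)v\big)(t)\big\|_{X^s}\to0.
\end{equation}
Fix $A\ge1$ and take $\eps$ so small that $AR\le\Lambda$. With $m(\alpha)=\chi_R(\alpha)-\chi(\Lambda\alpha/A)$,
\[
V(v)-\rho=m(D_z)|v|^2+\chi(D_y/A)(|v|^2-\rho)+(\chi(D_y/A)-1)\rho.
\]
The second term has a fixed finite number of Fourier modes in $y$. By \eqref{eq:modes} and \eqref{eq:mult}, its contribution to \eqref{eq:consistent} tends to zero. The third term contributes $O(1/A)$, since $\rho$ is smooth. For the first one, let $\lambda=\Lambda A^{-1/2}$ and write
\[
\big(m(D_z)|v|^2\big)v=\mathcal T[m,\chi(\cdot/\lambda)](v,v,v)+\mathcal T[m,1-\chi(\cdot/\lambda)](v,v,v).
\]
The symbol $m$ is supported in $[-2/R,2/R]$, so Lemma \ref{lem:tri}(b) bounds the first summand by $C\lambda/\Lambda=CA^{-1/2}$. To the second we apply \eqref{eq:nf}, with
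\[
q_1(\alpha)=\frac{m(\alpha)}\alpha,\qquad q_2(\beta)=\frac{1-\chi(\beta/\lambda)}\beta.
\]
By \eqref{eq:symbols}, $\|q_1\|_W\lesssim\Lambda/A$ and $\|q_2\|_W\lesssim1/\lambda$. Hence $\mathcal T[q_1,q_2]$ has norm $O(A^{-1/2})$ on every $X^s$, again by Lemma \ref{lem:tri}(b). Both $v$ and $\mathcal Dv=Hv+2\kappa\rho v$ are bounded in every $X^s$. Thus \eqref{eq:nf} and \eqref{eq:boundary} show that the second summand also contributes $O(A^{-1/2})$. Letting first $\eps\to0_+$ and then $A\to\infty$ proves \eqref{eq:consistent}.

Next, Duhamel's formula gives $\widetilde u-v=U(t)(\Pi-1)u_{\rm in}-i\kappa\mathcal IF$, where
\begin{align*}
F={}&\Pi\big(|\widetilde u|^2\widetilde u-2V(\widetilde u)\widetilde u\big)+2\Pi\big(V(\widetilde u)\widetilde u-V(v)v\big)\\
&+2\Pi\big((V(v)-\rho)v\big)+2(\Pi-1)(\rho v).
\end{align*}
Consider an interval $[0,T_1]\subset[0,T]$ on which $\widetilde u$ exists and $\|\widetilde u-v\|_{X^s}\le1$. The four terms are controlled by Proposition \ref{prop:closure}, Lemma \ref{lem:tri}(b), \eqref{eq:consistent} and \eqref{eq:mult}, respectively. Therefore
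\[
\|(\widetilde u-v)(t)\|_{X^s}\le o(1)+C\int_0^t\|(\widetilde u-v)(t')\|_{X^s}\,dt',
\]
uniformly in $T_1$. Gronwall's lemma and a continuity argument finish the proof.
\end{proof}

\subsection{Removal of the truncation}
Since $\widetilde u^\eps$ is bounded in every $X^s$, it solves \eqref{eq:nls} up to an error smaller than any power of $\eps$. This alone is not sufficient. Our bound for $\|\widetilde u^\eps\|_{L^\infty}$ is a negative power of $\eps$, and the usual energy estimate would exponentiate it. The following lemma provides a substitute. In this subsection, Lebesgue and Sobolev norms without further specification refer to $(x,z)\in\T^d\times\T_\Lambda$, where $\T_\Lambda=\R/2\pi\Lambda\Z$, and we set $\tau=R^{-7}$.

\begin{lemma}\label{lem:bilinear}
For smooth $f$ and $\varphi\in L^2$,
\[
\int_0^\tau\!\int_{\T_\Lambda}\|(S(t)f)(z)\|_{H^s}^2\,\|(S(t)\varphi)(z)\|_{L^2_x}^2\,dz\,dt\lesssim\tau\|f\|_{X^s}^2\|\varphi\|_{L^2}^2.
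\]
\end{lemma}

\begin{proof}
We may assume that $\|f\|_{X^s}=1$ and that $\varphi$ is smooth. Choose $\psi\in\mathcal S(\R)$ with spectrum in $[-1,1]$ and $|\psi|\ge1$ on $[0,1]$. The functions
\[
F_{k,j}(t,z)=\psi(t/\tau)\,(S(t)f_k)(z)\otimes(S(t)\varphi_j)(z)
\]
take values in the Hilbert space $H^s\otimes L^2_x$. It suffices to bound $\|\sum_{k,j}F_{k,j}\|^2$, the norm being that of $L^2(\R\times\T_\Lambda;H^s\otimes L^2_x)$. If $(\omega,\xi)$ lies in the spectrum of $F_{k,j}$ with respect to $(t,z)$, then
\[
\xi=\zeta+\zeta',\qquad|4\omega+\xi^2+(\zeta-\zeta')^2|\le4/\tau,
\]
for some $\zeta,\zeta'$ with $|\zeta-k|\le1$ and $|\zeta'-j|\le1$.

Consider first the pairs with $|k-j|\ge R/\tau=R^8$. For these, $(\omega,\xi)$ determines $k+j$ and $|k-j|$ up to $O(1)$, so the spectra have bounded overlap. By \eqref{eq:kernel},
\[
\|F_{k,j}\|^2\lesssim\int_\R\int_{\T_\Lambda}|\psi(t/\tau)|^2\ang t^8\,\Phi_k(z-kt)\,\Psi_j(z-jt)\,dz\,dt,
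\]
where $\Phi_k=\ang\cdot^{-2}*\|f_k\|_{H^s}^2$ and $\Psi_j=\ang\cdot^{-2}*\|\varphi_j\|_{L^2_x}^2$. Replace $z$ by $z+jt$ and integrate first in $t$. During a time $\tau$, the argument of $\Phi_k$ covers an interval of length at least $R$, on which $\Phi_k$ has mean $O(a_k^2)$. Hence $\|F_{k,j}\|^2\lesssim\tau a_k^2\|\varphi_j\|_{L^2}^2$, and these pairs contribute $O(\tau\|\varphi\|_{L^2}^2)$.

Among the pairs with $|k-j|<R^8$, at most $O(R^8)$ share a given $\xi$. By \eqref{eq:bern} and \eqref{eq:kernel}, each satisfies $\|F_{k,j}\|^2\lesssim\tau R\Lambda^{-1}\|\varphi_j\|_{L^2}^2$. Their contribution is thus $O(R^{17}\Lambda^{-1}\tau\|\varphi\|_{L^2}^2)$, which is smaller.
\end{proof}

\begin{proposition}\label{prop:stable}
Fix $C_0>0$. Let $h$ be a smooth function on $[0,T_1]\times\T^d\times\T_\Lambda$, with $T_1\le T$, such that
\[
(i\partial_t-\mathcal L)h=E+f,\qquad|E|\le C_0|\widetilde u^\eps|^2|h|.
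\]
Then, for $\eps$ below a threshold independent of $h$ and $T_1$,
\[
\sup_{t\le T_1}\|h(t)\|_{L^2}\lesssim\|h(0)\|_{L^2}+\|f\|_{L^1([0,T_1];L^2)}.
\]
\end{proposition}

\begin{proof}
Put $G(t,z)=1+\|\widetilde u^\eps(t,z)\|_{H^{s_0}(\T^d)}$, so that $|\widetilde u^\eps|\lesssim G\lesssim\Lambda$. Let $J=[t_0,t_1]\subset[0,T_1]$ have length at most $\tau$. We first prove that
\begin{equation}\label{eq:kato}
\|G\,U(t)\varphi\|_{L^2(J;L^2)}\lesssim\tau^{1/2}\|\varphi\|_{L^2}.
\end{equation}
With $B$ as in \eqref{eq:split}, let $u^\flat=\widetilde u^\eps+\kappa\Pi B(\widetilde u^\eps)$. By \eqref{eq:local}, \eqref{eq:split} and \eqref{eq:crude}, this function is bounded in $X^{s_0}$ and satisfies
\[
\|u^\flat-\widetilde u^\eps\|_{\infty,s_0}\lesssim R^5\Lambda^{-1/2},\qquad(i\partial_t-\mathcal L)u^\flat=F,\qquad\|F\|_{X^{s_0}}\lesssim R^7=\tau^{-1}.
\]
For $t\in J$, Duhamel's formula therefore gives
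\[
G(t,z)\lesssim1+\|(S(t-t_0)u^\flat(t_0))(z)\|_{H^{s_0}_x}+\int_J\|(S(t-t')F(t'))(z)\|_{H^{s_0}_x}\,dt'.
\]
Lemma \ref{lem:bilinear} and Minkowski's inequality now yield \eqref{eq:kato}.

Interpolating \eqref{eq:kato} with the bound $G\lesssim\Lambda$, we get, for $\nu=41/20$,
\[
\|G\,U(t)\varphi\|_{L^\nu(J;L^2)}\lesssim\delta\|\varphi\|_{L^2},\qquad\delta=\Lambda^{1-2/\nu}\tau^{1/\nu}=\Lambda^{-1/(50\nu)}.
\]
By duality, the operator with kernel $G(t)U(t-t')G(t')$ maps $L^{\nu'}(J;L^2)$ to $L^\nu(J;L^2)$ with norm $O(\delta^2)$. Since $\nu'<\nu$, restricting the kernel to $t'<t$ changes this bound only by a factor depending on $\nu$. This is the Christ-Kiselev lemma \cite{ChKi}, see also \cite[Lemma 2.4]{Tao}. As $|J|\le1$, the restricted operator has norm $O(\delta^2)$ on $L^2(J;L^2)$.

We apply it to $E/G$, which is pointwise $\lesssim G|h|$. Duhamel's formula gives
\[
\|Gh\|_{L^2(J;L^2)}\lesssim\tau^{1/2}\big(\|h(t_0)\|_{L^2}+\|f\|_{L^1(J;L^2)}\big)+\delta^2\|Gh\|_{L^2(J;L^2)},
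\]
and the last term is absorbed for small $\eps$. By the dual of \eqref{eq:kato},
\begin{align*}
\sup_{t\in J}\|h(t)\|_{L^2}&\le\|h(t_0)\|_{L^2}+\|f\|_{L^1(J;L^2)}+C\tau^{1/2}\|Gh\|_{L^2(J;L^2)}\\
&\le(1+C\tau)\big(\|h(t_0)\|_{L^2}+\|f\|_{L^1(J;L^2)}\big).
\end{align*}
Iteration over at most $1+T/\tau$ intervals proves the assertion.
\end{proof}

We can now state and prove our main result.

\begin{theorem}\label{thm:main}
Let $(u^\eps_{\rm in})$ be incoherent in the sense of Definition \ref{def:inc}, and assume that $w^\eps[u^\eps_{\rm in}]$ converges in $\mathcal S'$ to some $w_{\rm in}\in\mathcal A$. Let $(w,\rho)$ be the maximal solution of \eqref{eq:limit}, let $v^\eps$ solve \eqref{eq:lin}, and let $T<T^*$. Then, for small $\eps$, the smooth solution $u^\eps$ of \eqref{eq:nls} exists on $[0,T]$, and for every $s$,
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\|u^\eps(t)-v^\eps(t)\|_{L^2(\T_y;H^s(\T^d))}\stackrel{\eps\to0_+}{\longrightarrow}0.
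\end{equation}
Moreover, uniformly for $t\in[0,T]$,
\[
w^\eps[u^\eps(t)]\to w(t)\ \text{ in }\mathcal S',\qquad|u^\eps(t)|^2\to\rho(t)\ \text{ in }\mathcal D'(\T^{d+1}).
\]
\end{theorem}

\begin{proof}
Fix an integer $m>(d+1)/2$ with $m\ge s$, and put $c=2m+1$ and $M=c^2+1$. The space $H^m(\T^d\times\T_\Lambda)$ is an algebra, uniformly in $\Lambda\ge1$. All derivatives of $\widetilde u=\widetilde u^\eps$ in $(x,z)$ of order at most $m$ are $O(\Lambda^c)$ in $L^\infty$. The difference $h=u^\eps-\widetilde u$ solves
\begin{align*}
(i\partial_t-\mathcal L)h&=\kappa\big(2|\widetilde u|^2h+\widetilde u^2\overline h\big)+\kappa f,\qquad h(0)=(1-\Pi)u^\eps_{\rm in},\\
f&=2\widetilde u|h|^2+\overline{\widetilde u}h^2+|h|^2h+(1-\Pi)(|\widetilde u|^2\widetilde u).
\end{align*}
By Proposition \ref{prop:trunc}, $\widetilde u$ is bounded in every $X^s$ as $\eps\to0_+$. Since $\|\cdot\|_{H^m}\lesssim\Lambda^{m+1/2}\|\cdot\|_{X^{m+s_0}}$, it follows from \eqref{eq:mult} and \eqref{eq:crude} that $h(0)$ and the last term of $f$ are $O(\Lambda^{-2M})$ in $H^m$.

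Suppose that $u^\eps$ exists and $\|h\|_{H^m}\le\Lambda^{-M}$ on $[0,T_1]\subset[0,T]$. Then $\|f\|_{H^m}\lesssim\Lambda^{c-2M}$. Let $Y_n=\sup_{t\le T_1}\|h\|_{H^n}$. We differentiate the equation, and apply Proposition \ref{prop:stable} to each derivative of $h$. Terms in which a derivative falls on $\widetilde u$ are treated as sources. This gives
\[
Y_0\lesssim\Lambda^{c-2M},\qquad Y_n\lesssim\Lambda^{c-2M}+\Lambda^{2c}Y_{n-1}\quad(1\le n\le m),
\]
and so $Y_m\lesssim\Lambda^{c^2-2M}=\Lambda^{-M-1}$. By continuity, $u^\eps$ exists on $[0,T]$ and $\|h\|_{H^m}\le\Lambda^{-M}$ there. Together with Proposition \ref{prop:trunc} and \eqref{eq:bern}, this proves \eqref{eq:main}. The remaining assertions follow from \eqref{eq:wigcont} and Lemma \ref{lem:linear}.
\end{proof}

\begin{remark}
Some form of incoherence is necessary. If $u^\eps_{\rm in}=\varphi_{\rm in}(x)e^{i\eta_0y/\eps}$ with $\eta_0/\eps\in\Z$, the solution keeps this form, with $i\partial_t\varphi=H\varphi+\kappa|\varphi|^2\varphi$ up to a phase. The self-consistent potential is then $\kappa\rho$ instead of $2\kappa\rho$.
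\end{remark}

\section{Random initial data}\label{sec:random}

\subsection{Gaussian ensembles}
Let $b_j(x,y,\eta)$, $j\in\N$, be smooth functions on $\T^{d+1}\times\R$ such that
\begin{equation}\label{eq:b}
\sum_j\sup_{x,y,\eta}\ang\eta^n|\nabla^n b_j|+\sum_j\sup_{x,y,\eta}\ang\eta^n|b_j|<\infty\qquad\text{for all }n\in\N.
\end{equation}
With independent standard complex Gaussian variables $g_{j,n}$, we set
\begin{equation}\label{eq:random}
u^\eps_{\rm in}(x,y)=\sqrt\eps\sum_{j\in\N}\sum_{n\in\Z}g_{j,n}\,b_j(x,y,\eps n)\,e^{iny}.
\end{equation}
The associated datum for \eqref{eq:limit} is
\[
w_{\rm in}(x,x',y,\eta)=\sum_jb_j(x,y,\eta)\overline{b_j(x',y,\eta)},
\]
which is non-negative and belongs to $\mathcal A$. As $\rho$ is deterministic, the solution $v^\eps$ of \eqref{eq:lin} is a Gaussian field at all times. The next theorem thus says that the nonlinear solution remains asymptotically Gaussian.

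\begin{theorem}\label{thm:random}
Let $u^\eps_{\rm in}$ be given by \eqref{eq:b}--\eqref{eq:random}, and let $T<T^*$. Then the solution of \eqref{eq:nls} exists on $[0,T]$ with probability tending to one, and all the limits in Theorem \ref{thm:main} hold in probability.
\end{theorem}

\begin{proof}
Write $u^\eps_{\rm in}=\mathcal Mg$ and expand $b_j=\sum_lb_{j,l}(x,\eta)e^{ily}$. Accordingly, $\mathcal M=\sum_{j,l}\mathcal M_{j,l}$, where
\[
\mathcal M_{j,l}\,g=\sqrt\eps\sum_ng_{j,n}\,b_{j,l}(x,\eps n)\,e^{i(n+l)y}.
\]
By \eqref{eq:b}, $\|b_{j,l}(\cdot,\eps n)\|_{H^s}\le c_{j,l}\ang{\eps(n+l)}^{-s-1}$, with summable constants $c_{j,l}$ independent of $\eps$.

Let $I$ be a $y$-interval of length $R/\Lambda$, and regard $P_k\mathcal M_{j,l}$ as a map from $\ell^2$ to $L^2(I,dy/|I|;H^s)$. It involves $O(\Lambda)$ values of $n$, all satisfying $\eps(n+l)=k/\Lambda+O(1/\Lambda)$. Counting these gives its Hilbert-Schmidt norm, while Plancherel's theorem on $\T$ bounds its operator norm. After summation over $j$ and $l$, we obtain
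\[
\|P_k\mathcal M\|_{\rm HS}\lesssim a_k,\qquad\|P_k\mathcal M\|_{\rm op}\lesssim R^{-1/2}\ang{k/\Lambda}^{-1}a_k.
\]
The Gaussian concentration inequality \cite{Le} states that, for a Hilbert-Schmidt operator $Q$, the event $\|Qg\|>\|Q\|_{\rm HS}+\lambda\|Q\|_{\rm op}$ has probability at most $e^{-\lambda^2}$. We take $\lambda^2=R\ang{k/\Lambda}^2$, and sum over $k$ and over $O(\Lambda)$ intervals covering $\T$. For a suitable constant $C_s$, this gives
\begin{equation}\label{eq:prob}
\mathbb P\big(\|u^\eps_{\rm in}\|_{X^s}>C_s\big)\lesssim\Lambda^2e^{-R}.
\end{equation}

Next, the expectation
\[
\E\,\mathcal C^\eps[u^\eps_{\rm in}]=\eps\sum_{j,n}b_j\Big(x,y+\frac{\eps r}2,\eps n\Big)\overline{b_j}\Big(x',y-\frac{\eps r}2,\eps n\Big)e^{i\eps nr}
\]
is a Riemann sum, and converges boundedly to $\int w_{\rm in}e^{i\eta r}d\eta$. The pairing of $\mathcal C^\eps[f]$ with a test function is a quadratic form $\langle f,\mathcal Of\rangle$, with $\mathcal O$ uniformly bounded on $L^2(\T^{d+1})$. As a map into this space, $\mathcal M$ has Hilbert-Schmidt norm $O(1)$ and operator norm $O(\sqrt\eps)$. The pairing thus has variance $\|\mathcal M^*\mathcal O\mathcal M\|_{\rm HS}^2=O(\eps)$.

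Every sequence $\eps\to0_+$ has a summable subsequence. Along it, we apply the Borel-Cantelli lemma to \eqref{eq:prob}, for all $s$, and to a countable dense set of test functions. It follows that \eqref{eq:hyp} holds almost surely, and hence so do the conclusions of Theorem \ref{thm:main}. This proves convergence in probability.
\end{proof}

\subsection{Connection to Alber's equation}
Let $\gamma_{\rm in}$ be any non-negative operator on $L^2(\T^d)$ with smooth kernel, and let $(e_j)$ be the Fourier basis. The functions $\gamma_{\rm in}^{1/2}e_j$ decay rapidly in $L^2$ with the frequency of $e_j$, and are bounded in every $H^s$. By interpolation, they decay rapidly in every $H^s$. Given $\phi\in\mathcal S(\R)$ with $\|\phi\|_{L^2}=1$, we may therefore choose
\[
b_j=\phi(\eta)\,(\gamma_{\rm in}^{1/2}e_j)(x)
\]
in \eqref{eq:random}. Then $w=|\phi(\eta)|^2\gamma(t,x,x')$, where $\gamma$ solves \eqref{eq:alber} with datum $\gamma_{\rm in}$. Restricting $\mathcal C^\eps$ to $r=0$, as in the proof of Lemma \ref{lem:linear}, we obtain
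\[
\frac1{2\pi}\int_\T u^\eps(t,x,y)\overline{u^\eps}(t,x',y)\,dy\stackrel{\eps\to0_+}{\longrightarrow}\gamma(t,x,x')
\]
in $\mathcal D'(\T^{2d})$, in probability. Thus {\it every smooth non-negative solution of Alber's equation is the limiting covariance of solutions of the cubic Schr\"odinger equation}, and it can be read off a single realization. For $d=1$ and $H\ne0$, this holds on every bounded time interval, by Proposition \ref{prop:existence}. It includes the focusing and the hyperbolic equation, whether or not the spectrum is modulationally stable.

We close by checking that the broad direction cannot simply be omitted.

\begin{proposition}\label{prop:fail}
Let $d=1$, $H\ne0$, $\kappa\ne0$, and $u^\eps_{\rm in}=g_0+g_1e^{ix}$, with independent standard complex Gaussian variables $g_0,g_1$. Then the covariance of the solution of \eqref{eq:nls} is independent of $\eps$. For all small $t>0$, it differs from the solution of \eqref{eq:alber} with the same initial value.
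\end{proposition}

\begin{proof}
The data do not depend on $y$, so \eqref{eq:nls} reduces to the cubic equation on the circle. This equation does not contain $\eps$, and its smooth solutions are global. The initial covariance $1+e^{i(x-x')}$ is a stationary solution of \eqref{eq:alber}, in which the mode $e^{2ix}$ is empty. On the other hand, the coefficient of this mode in $u$ satisfies $\widehat u(t,2)/t\to-i\kappa g_1^2\overline{g_0}$ as $t\to0$. By Fatou's lemma,
\[
\liminf_{t\to0}t^{-2}\,\E|\widehat u(t,2)|^2\ge2\kappa^2>0.\qedhere
\]
\end{proof}

\end{document}
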